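\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\up}{\blacktriangle}
\newcommand{\down}{\blacktriangledown}
\newcommand{\G}{\mathcal{G}}
\newcommand{\leB}{\leq_{\mathsf{B}}}
\newcommand{\leL}{\leq_{\mathsf{L}}}
\newcommand{\eqB}{\equiv_{\mathsf{B}}}
\newcommand{\eqL}{\equiv_{\mathsf{L}}}

\title{Beyond Bisimilarity: Comparing Open Boolean\\
Equation Systems in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keiren, Reniers and Willemse proved that bisimilarity of structure graphs
guarantees equal solutions in every environment. We obtain the same
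conclusion for an equivalence that identifies all systems whose solutions
agree in every complete lattice, and strictly more. It subsumes
bisimilarity, governed stuttering bisimilarity, and direct, delayed and fair
simulation equivalence. On graphs with $n$ vertices and ranks up to $d$ it is
computable in time $n^{O(\log d)}$, although it lies between an NP-complete
and a coNP-complete equivalence. If Learning with Errors is almost
exponentially hard, the exponent cannot be lowered to
$(\log d)^{1-\varepsilon}$ for any solution-preserving relation that contains
fair bisimilarity.
\end{abstract}

\section{Introduction}

A \emph{Boolean equation system} is a finite list of least and greatest fixed
point equations over the truth values \cite{Mad97}. Such systems encode model
checking and equivalence checking problems, and the encodings tend to be
large. One therefore wants to recognise when a system may be replaced by a
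simpler one.

Keiren, Reniers and Willemse \cite{KRW12} represent equation systems by
\emph{structure graphs}. Their main theorem says that bisimilar structure
graphs have equal solutions, whatever values the free variables receive.
Bisimilarity has since been weakened in several directions. For closed
systems, such relations approximate something that is now reported to be
computable in polynomial time, namely the winner of a parity game (see
\cite{Com26}). The theorem of \cite{KRW12} also covers open systems, where the
situation is different. \emph{Solution equivalence} $\eqB$, that is, equality
of the solutions in all Boolean environments, is coNP-complete even without
fixed points \cite{BHR84}.

There is a natural limit to what the usual structural relations can detect.
An equation system can be solved in any complete lattice, and we write $\eqL$
for equality of the solutions in all complete lattices and all environments.
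This \emph{lattice equivalence} contains bisimilarity and its simulation and
stuttering variants (Proposition~\ref{prop:known}). It also allows matched
vertices to have unrelated ranks. The price is that it is NP-complete
(Theorem~\ref{thm:np}). Two questions arise.
\begin{description}
\item[1] Is there an efficiently computable equivalence that preserves
Boolean solutions and nevertheless contains all of $\eqL$?
\item[2] Can such an equivalence share the other virtues of bisimilarity,
namely a polynomial time algorithm and a quotient construction?
\end{description}

We answer the first question by defining, on the vertices of any structure
graph, an equivalence $\approx$ with
\[
\text{bisimilarity}\ \subsetneq\ {\eqL}\ \subsetneq\ {\approx}\
\subseteq\ {\eqB}.
\]
For $n$ vertices and ranks at most $d$, it is computable in time
$n^{O(\log d)}$, and in polynomial time if $d=O(\log n)$
(Theorem~\ref{thm:main}). It is one level of a hierarchy that ends in $\eqB$.

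The answer to the second question is negative. Under a hardness assumption on
Learning with Errors (LWE), no relation between $\eqL$ and $\eqB$ is decidable
in time $n^{O((\log d)^{1-\varepsilon})}$ (Theorem~\ref{thm:lower}).
Unconditionally, no equivalence in this range admits solution-preserving
quotients (Proposition~\ref{prop:quotient}). Both limitations hold as soon as
the relation contains \emph{fair bisimilarity}, which replaces equality of
ranks by the requirement that matched infinite paths have the same parity.

\paragraph{Related Work}
Direct and delayed simulation for parity games are studied by Fritz and Wilke
\cite{FW06}, and governed stuttering bisimilarity by Cranen, Keiren and
Willemse \cite{CKW12,CKW18}. Delayed simulation equivalence and governed
stuttering bisimilarity are incomparable \cite{CKW18}. Fair simulation and fair
bisimulation come from \cite{HKR02,HR00}, and Zhang \cite{Zha22} studies
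bisimulations that treat priorities in a relative way. Games with a
disjunction of two parity conditions are NP-complete \cite{CHP07}, as is
simulation between parity automata \cite{Pra24}. Our hardness proofs use the
encoding of literals by pairs of ranks from \cite{CHP07}.

Consistent correlation and consistent consequence \cite{Wil10,GW12} compare
right-hand sides semantically. They are subsumed by our relations when the
right-hand sides are in disjunctive normal form. In general they express
equivalence and implication of monotone formulae, so no solution-preserving
relation of quasi-polynomial complexity contains them, unless NP has
quasi-polynomial algorithms.

The closest earlier work is that of Santocanale \cite{San02}, who extended
Whitman's solution of the word problem for free lattices \cite{Whi41} to fixed
point terms. The game in Section~\ref{sec:lattice}, and the fact that it
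characterises validity in complete lattices, are his. We prove the latter in
our setting for completeness. Our other main tool is the separating automata
\cite{BC18,CDF19} behind the quasi-polynomial algorithms for parity games
\cite{CJK17,JL17}. We use these automata with a size that is too small to
decide Santocanale's game, and show that the resulting errors are harmless
over the Booleans.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:lattice} compares
lattice equivalence with earlier relations. Section~\ref{sec:rules} introduces
the deduction rules defining $\approx$, and Section~\ref{sec:main} proves the
main theorem. Section~\ref{sec:limits} contains the lower bounds,
Section~\ref{sec:app} an application, and Section~\ref{sec:closing} concludes.

\section{Preliminaries}\label{sec:prelim}

We write $\lg$ for the binary logarithm. An infinite word over a finite set of
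numbers is \emph{even} or \emph{odd} according to the parity of the largest
letter that occurs infinitely often.

\subsection{Structure Graphs}

\begin{definition}
A \emph{structure graph} $\G$ is a finite directed graph $(T,\to)$ with the
following labels. A vertex without successors is a \emph{leaf}, and carries
$\top$, $\bot$ or a free variable. Every other vertex $u$ is \emph{inner}. It
is either conjunctive ($u\up$) or disjunctive ($u\down$), and has a rank
$r(u)\in\mathbb{N}$.
\end{definition}

These are the normalised BESsy graphs of \cite{KRW12}, with every leaf
labelled and with undecorated vertices of out-degree one regarded as
disjunctive. Normalisation gives rank $0$ to unranked inner vertices. It
preserves solutions and bisimilarity \cite[Section~4]{KRW12}, so nothing is
lost. To compare two rooted graphs, we compare their roots in the disjoint
union. Throughout, $n\geq2$ is the number of vertices and $d\geq2$ bounds the
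ranks. Ranks can always be compressed so that $d\leq n$.

An infinite path has the parity of its sequence of ranks, and a cycle has the
parity of its largest rank. When we describe a graph by equations, each
parenthesised subformula is a vertex of rank $0$.

\subsection{Solutions in Complete Lattices}

Let $L$ be a complete lattice and $\eta$ an environment mapping the free
variables to $L$. A \emph{valuation} is a map $s:T\to L$ that gives each leaf
its value $\top$, $\bot$ or $\eta(X)$. For inner $u$, let $F_u(s)$ be the meet
(if $u\up$) or join (if $u\down$) of $\{s(u')\mid u\to u'\}$. Let $T_p$ be the
set of inner vertices of rank $p$.

\begin{definition}
Put $S_{-1}(s)=s$ and $S_p(s)=S_{p-1}(s[T_p:=z])$, where $z$ is the least
(for odd $p$) or greatest (for even $p$) fixed point of the monotone map
\[
\Phi_{p,s}(z)=\bigl(F_u(S_{p-1}(s[T_p:=z]))\bigr)_{u\in T_p}.
\]
The \emph{solution} at $u$ is $\sem{u}\eta=S_d(s)(u)$.
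\end{definition}

Both $S_p(s)$ and $\Phi_{p,s}$ depend only on $\eta$ and on the values of $s$
at ranks above $p$. In particular, the solution does not depend on $s$. For
the two-element lattice it is the usual solution of the associated equation
system, computed block by block.

We write $u\leB v$ if $\sem{u}\eta\leq\sem{v}\eta$ for all Boolean
environments, and $u\leL v$ if this holds for all environments in all complete
lattices. The induced equivalences are $\eqB$ and $\eqL$.

A Boolean environment turns $\G$ into a game. Player Even moves at disjunctive
vertices and Odd at conjunctive ones. Even wins the plays that are even or end
in a true leaf. We use the following classical result.

\begin{theorem}[\cite{EJ91,Mad97}]\label{thm:pos}
Even wins from the vertices with solution true, and Odd wins from the others.
Each player has a positional strategy that wins from all of his or her winning
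vertices.
\end{theorem}

For arbitrary lattices we use the signatures of Streett and Emerson
\cite{SE89}, in the following form.

\begin{lemma}\label{lem:sig}
Fix $L$ and $\eta$. There are a family of valuations $s^\alpha$, one of which
is the solution, and relations $\rightsquigarrow_p$ on the indices, such that
\[
s^\alpha(u)=\bigvee\{F_u(s^{\alpha'})\mid
\alpha\rightsquigarrow_{r(u)}\alpha'\}
\qquad\text{for all inner }u,
\]
and $p_0p_1\cdots$ is even for every infinite chain
$\alpha_0\rightsquigarrow_{p_0}\alpha_1\rightsquigarrow_{p_1}\cdots$.
Dually, there is such a family $s_\beta$ with meets in place of joins, all of
whose infinite chains are odd.
\end{lemma}

\begin{proof}
For monotone $\Phi$, put $\Phi^\xi=\bigvee_{\zeta<\xi}\Phi(\Phi^\zeta)$.
Choose an ordinal $\kappa$ at which all such iterations on the lattices
$L^{T_p}$ have reached their least fixed points. An index $\alpha$ consists of
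an ordinal $\alpha_p\leq\kappa$ for each odd $p\leq d$. Define $s^\alpha$ by
descending rank. On $T_p$ it is the greatest fixed point of
$\Phi_{p,s^\alpha}$ if $p$ is even, and the $\alpha_p$-th iterate of this map
if $p$ is odd. By induction on $p$, we have $S_p(s^\alpha)=s^\alpha$ whenever
$\alpha_j=\kappa$ for all odd $j\leq p$. In particular, the constant index
$\kappa$ gives the solution.

Let $\alpha\rightsquigarrow_p\alpha'$ mean that $\alpha'_j=\alpha_j$ for
$j>p$, that $\alpha'_j=\kappa$ for $j<p$, and, if $p$ is odd, that
$\alpha'_p<\alpha_p$. Then $s^{\alpha'}$ agrees with $s^\alpha$ above rank
$p$ and is fixed by $S_{p-1}$, so
\[
(F_u(s^{\alpha'}))_{u\in T_p}=\Phi_{p,s^\alpha}(s^{\alpha'}|_{T_p}).
\]
The required identity is now the fixed point equation for even $p$, and the
definition of the iterates for odd $p$. An infinite chain whose largest
recurring label $p$ is odd would give an infinite descent of the ordinals
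$\alpha_p$. The second family is obtained by the dual construction.
\end{proof}

\section{Lattice Equivalence vs Bisimilarity}\label{sec:lattice}

We compare $\leL$ with earlier relations by means of Santocanale's game.

\begin{definition}
The \emph{comparison game} is played by Spoiler and Duplicator with a left and
a right token. At position $(u,v)$, Duplicator wins immediately if $u$ is a
$\bot$-leaf, $v$ is a $\top$-leaf, or both are leaves with the same variable.
Otherwise she selects a token that is on an inner vertex, and loses if there
is none. That token advances along an edge. Spoiler chooses the edge at a
disjunctive vertex on the left and at a conjunctive vertex on the right.
Duplicator chooses in the other cases. She wins an infinite play if the left
path is infinite and odd, or the right path is infinite and even.
\end{definition}

Thus Duplicator plays Odd on the left and Even on the right.

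\begin{lemma}\label{lem:spoiler}
If $u\leL v$ fails, then Spoiler wins the comparison game from $(u,v)$.
\end{lemma}

\begin{proof}
Take $L$ and $\eta$ with $\sem{u}\eta\not\leq\sem{v}\eta$. Spoiler maintains
indices from Lemma~\ref{lem:sig} such that $s^\alpha(x)\not\leq s_\beta(y)$ at
the current position $(x,y)$. This excludes an immediate win for Duplicator.
If she selects the left token, he takes $\alpha\rightsquigarrow_{r(x)}\alpha'$
with $F_x(s^{\alpha'})\not\leq s_\beta(y)$. Then
$s^{\alpha'}(x')\not\leq s_\beta(y)$ holds for some successor $x'$ if $x\down$,
and for every successor if $x\up$. The right token is treated dually. By
Lemma~\ref{lem:sig}, an infinite left path is even and an infinite right path
is odd.
\end{proof}

We recall the earlier relations. On open graphs, each is understood to relate
a leaf only to leaves with the same label.

\emph{Fair simulation} is defined by the variant of the comparison game in
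which both tokens advance in every round, with Spoiler's choices made first.
Direct and delayed simulation use the same moves and stronger winning
conditions \cite{FW06}.

In the game for \emph{fair bisimilarity}, Spoiler advances either token and
Duplicator advances the other. Duplicator must keep the tokens on inner
vertices with the same connective or on leaves with the same label. She wins
an infinite play if the two paths have the same parity. Bisimilar vertices are
fairly bisimilar, and fairly bisimilar vertices fairly simulate each other.

A \emph{governed stuttering bisimulation} \cite{CKW18} is an equivalence such
that every class $K$ of inner vertices has three properties. Its vertices have
equal rank. If $u\in K$ has an edge into another class $C$, then the owner of
$u$ can force the play from any vertex of $K$ into $C$, staying in $K$ until
then. Finally, a player who can force the play to stay in $K$ forever from one
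vertex of $K$ can do so from all.

A \emph{consistent consequence} \cite{GW12} on an equation system is a
relation $R$ between bound variables of equal rank. For $X\,R\,Y$, the
right-hand side of $X$ must imply that of $Y$ in every Boolean environment
whose set of true variables is closed under $R$.

\begin{proposition}\label{prop:known}
The preorder $\leL$ contains fair simulation and governed stuttering
bisimilarity. It contains every consistent consequence on a system whose
right-hand sides are in disjunctive normal form.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:spoiler}, it suffices to give winning strategies for
Duplicator. For fair simulation she plays each round as two rounds of the
comparison game.

For a governed stuttering bisimulation, let both tokens be in a class $K$ of
rank $p$. Call the other classes with an edge from $K$ its \emph{exits}. If
Even can force one exit and Odd can force one, these coincide, as is seen by
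playing the two strategies against each other. So one of the players can force
every exit. By duality, assume this is Even. Duplicator advances the left
token until it leaves $K$, and then forces the right token into the same
class.

She must also win if the left token stays in $K$ forever. This is automatic
for odd $p$. If $p$ is even and Even can force the play to stay in $K$, she
alternates between the tokens while waiting and keeps the right one in $K$.
If Even cannot, then Odd can force the play out of $K$, and she does so on the
left. In a play with infinitely many changes of class, both paths visit the
same sequence of classes and therefore have the same parity.

A consistent consequence $R$ may be replaced by its reflexive and transitive
closure. At a related pair $(X,Y)$, Duplicator lets Spoiler choose a disjunct
of the right-hand side of $X$. Make exactly the variables in the $R$-closure of
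this disjunct true. Some disjunct of the right-hand side of $Y$ is then true,
and she moves to it. Whichever variable Spoiler selects there, she can select
a related variable on the left. Matched variables have equal ranks, so she
wins.
\end{proof}

\section{Deduction Rules for Structure Graphs}\label{sec:rules}

Spoiler may need much memory to win the comparison game. If the Boolean
solutions differ, however, he can simply use a positional strategy on each
side. We exploit this gap by monitoring each token with an automaton that
tolerates all positional winning strategies.

\subsection{Separating Automata}

An \emph{automaton} here is deterministic, with a partial transition function.
It \emph{rejects} a word if its run on that word gets stuck. The next lemma is
known \cite{JL17,BC18,CDF19}, and we include a short proof.

\begin{lemma}\label{lem:sep}
For $k,h\geq0$ there is an automaton $\mathcal{A}(k,h)$ over $\{0,\dots,2h\}$,
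with at most $2^k\binom{k+h}{h}$ states, such that:
\begin{enumerate}
\item it rejects every odd infinite word;
\item if it rejects the ranks of a finite path in a graph that has only even
cycles, then that path visits at least $2^k$ distinct vertices.
\end{enumerate}
It can be constructed in time polynomial in $h$ and this bound.
\end{lemma}

\begin{proof}
Let $\mathcal{A}(k,0)$ be one state with a loop. For $h\geq1$ we first define
$\mathcal{B}(k,h)$ over $\{0,\dots,2h-1\}$. The automaton $\mathcal{B}(0,h)$
has one state and no transitions, and
\[
\mathcal{B}(k,h)=\mathcal{B}(k-1,h)\,;\,\mathcal{A}(k,h-1)\,;\,
\mathcal{B}(k-1,h).
\]
Here the semicolon redirects the missing transitions of a component to the
initial state of the next. In the middle component, all transitions on $2h-1$
are missing. We get $\mathcal{A}(k,h)$ from $\mathcal{B}(k,h)$ by letting the
letter $2h$ lead from every state to the initial state. The number of states
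satisfies $N(k,h)=2N(k-1,h)+N(k,h-1)$ and $N(0,h)=N(k,0)=1$, which gives the
bound.

We prove (1) and (2) for both families by induction. The base cases are
immediate. Each component of $\mathcal{B}(k,h)$ rejects every odd word over
$\{0,\dots,2h-1\}$, and hence so does their composition. A path rejected by
$\mathcal{B}(k,h)$ has a prefix $\pi_1\pi_2\pi_3$ whose factors are rejected by
the three components. If $\pi_1$ and $\pi_3$ are vertex-disjoint, together they
visit $2\cdot2^{k-1}$ vertices. Otherwise every vertex of $\pi_2$ lies on a
cycle with ranks at most $2h-1$, so none has rank $2h-1$. The induction
hypothesis for $\mathcal{A}(k,h-1)$ then applies to $\pi_2$.

Finally, an odd word contains $2h$ only finitely often, and a word rejected by
$\mathcal{A}(k,h)$ has a factor without $2h$ that $\mathcal{B}(k,h)$ rejects.
So both properties pass to $\mathcal{A}(k,h)$.
\end{proof}

\subsection{Sequents}

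Fix $k$, put $h=\lceil(d+1)/2\rceil$, and let $\mathcal{A}(k,h)$ have states
$Q$, initial state $q_0$ and transition function $\delta$. We define two
graphs without ranks, each on its own copy of $T\times Q$.

In $\G^\flat$, if $u$ is a leaf then $(u,q)$ is a leaf with the same label. If
$u$ is inner and $q'=\delta(q,r(u))$ is defined, then $(u,q)$ has the
connective of $u$ and the successors $(u',q')$ for $u\to u'$. If $q'$ is
undefined, then $(u,q)$ is a $\bot$-leaf, which we call a \emph{cut-off}. The
graph $\G^\sharp$ is defined in the same way, except that it uses
$\delta(q,r(u)+1)$ and its cut-offs are $\top$-leaves. We write $u^\flat$ and
$u^\sharp$ for the two copies of $(u,q_0)$.

A \emph{sequent} $\Gamma\vdash\Delta$ consists of non-empty sets $\Gamma$ of
vertices of $\G^\flat$ and $\Delta$ of vertices of $\G^\sharp$. Its
\emph{width} is $|\Gamma|+|\Delta|$. It is an \emph{axiom} if $\Gamma$
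contains a $\bot$-leaf, or $\Delta$ contains a $\top$-leaf, or both contain a
leaf with the same variable. The deduction rules are as follows. A comma
denotes a union that need not be disjoint.
\[
(1)\ \frac{a\up\quad a\to a'\quad \Gamma,a'\vdash\Delta}
          {\Gamma,a\vdash\Delta}
\qquad
(2)\ \frac{a\down\quad \Gamma,a'\vdash\Delta\ \text{ for all }a\to a'}
          {\Gamma,a\vdash\Delta}
\]
\[
(3)\ \frac{b\down\quad b\to b'\quad \Gamma\vdash\Delta,b'}
          {\Gamma\vdash\Delta,b}
\qquad
(4)\ \frac{b\up\quad \Gamma\vdash\Delta,b'\ \text{ for all }b\to b'}
          {\Gamma\vdash\Delta,b}
\]
\[
(5)\ \frac{\Gamma\vdash\Delta}{\Gamma,\Gamma'\vdash\Delta,\Delta'}
\]
We write $\Gamma\vdash_w\Delta$ if the sequent has a finite derivation in
which all sequents have width at most $w$. At width two, both sides are
singletons and the rules are Whitman's.

An underivable sequent yields a counterexample in a finite lattice, by the
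familiar construction of a lattice from a binary relation.

\begin{lemma}\label{lem:model}
For every $k$, if $u\leL v$ then $u^\flat\vdash_2v^\sharp$.
\end{lemma}

\begin{proof}
Let $a$ range over $\G^\flat$ and $b$ over $\G^\sharp$. Put
$y(b)=\{a\mid a\vdash_2b\}$. Let $L$ consist of all intersections of such sets,
including the empty intersection, ordered by inclusion. This is a finite
lattice. Let $x(a)$ be its least element containing $a$. Then
$x(a)\leq y(b)$ if and only if $a\vdash_2b$. Moreover, every element of $L$ is
a meet of elements $y(b)$. Hence rules (1)--(4) give, respectively,
\[
\begin{array}{ll}
x(a)\leq\bigwedge_{a\to a'}x(a')\ \text{ if }a\up,\qquad &
x(a)\leq\bigvee_{a\to a'}x(a')\ \text{ if }a\down,\\[4pt]
y(b)\geq\bigvee_{b\to b'}y(b')\ \text{ if }b\down, &
y(b)\geq\bigwedge_{b\to b'}y(b')\ \text{ if }b\up.
\end{array}
\]
By the axioms, $x(a)=\bot$ for $\bot$-leaves and $y(b)=\top$ for
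$\top$-leaves. Let $\eta(X)$ be the join of the $x(a)$ for leaves $a$ labelled
$X$. By the remaining axiom, $\eta(X)\leq y(b)$ for leaves $b$ labelled $X$.

We claim that $x(u^\flat)\leq\sem{u}\eta$. Use the valuations $s_\beta$ of
Lemma~\ref{lem:sig}, and suppose $x(a)\not\leq s_\beta(z)$ for some $a=(z,q)$.
Then $a$ is not a leaf, and there is $\beta\rightsquigarrow_{r(z)}\beta'$ with
$x(a)\not\leq F_z(s_{\beta'})$. By the displayed inequalities, some successor
$a'=(z',q')$ of $a$ satisfies $x(a')\not\leq s_{\beta'}(z')$. If the claim
failed, we would thus obtain an infinite path of $\G^\flat$ from $u^\flat$.
Its ranks are odd by Lemma~\ref{lem:sig} and are not rejected, contradicting
Lemma~\ref{lem:sep}(1).

Dually, $\sem{v}\eta\leq y(v^\sharp)$. If $u\leL v$, it follows that
$x(u^\flat)\leq y(v^\sharp)$, that is, $u^\flat\vdash_2v^\sharp$.
\end{proof}

\section{Derivability Implies Solution Equivalence}\label{sec:main}

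In this section we take $k=\lfloor\lg n\rfloor+1$, so that $n<2^k\leq2n$.

\begin{definition}
For $w\geq2$, let $\sqsubseteq_w$ be the transitive closure of
$\{(u,v)\in T\times T\mid u^\flat\vdash_wv^\sharp\}$. We write $u\approx v$ if
$u\sqsubseteq_3v$ and $v\sqsubseteq_3u$.
\end{definition}

The first lemma shows that derivations of any width are sound over the
Booleans. The second shows that sufficiently wide derivations are complete.

\begin{lemma}\label{lem:sound}
If $u^\flat\vdash_wv^\sharp$, then $u\leB v$.
\end{lemma}

\begin{proof}
Suppose a Boolean environment makes $u$ true and $v$ false, and take the
positional strategies of Theorem~\ref{thm:pos}. Let $P$ be the set of vertices
of $\G^\flat$ reachable from $u^\flat$ when Even follows her strategy. The
corresponding paths of $\G$ lie in a subgraph with fewer than $2^k$ vertices
and only even cycles. By Lemma~\ref{lem:sep}(2), $P$ contains no cut-off. So
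all leaves in $P$ are true. A conjunctive vertex in $P$ has all its successors
in $P$, and a disjunctive one has some successor in $P$.

Dually, let $P'$ be the set of vertices of $\G^\sharp$ reachable from
$v^\sharp$ when Odd follows his strategy. All its leaves are false. A
disjunctive vertex in $P'$ has all its successors in $P'$, and a conjunctive
one has some successor in $P'$.

Call $\Gamma\vdash\Delta$ \emph{bad} if $\Gamma\subseteq P$ and
$\Delta\subseteq P'$. No axiom is bad, and every rule instance with a bad
conclusion has a bad premise. Hence the bad sequent $u^\flat\vdash v^\sharp$ is
not derivable.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\G$ has $f$ free variables and $u\leB v$, then
$u^\flat\vdash_{f+3}v^\sharp$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a set of leaves of $\G^\flat$ labelled by distinct variables.
We show $\Gamma,u^\flat\vdash_{f+3}v^\sharp$ by induction on $f-|\Gamma|$. The
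lemma is the case $\Gamma=\emptyset$. Make exactly the variables of $\Gamma$
true. Then $v$ is true or $u$ is false.

If $v$ is true, consider the part of $\G^\sharp$ reachable from $v^\sharp$
under Even's winning strategy. By Lemma~\ref{lem:sep}(1) it has no infinite
path. Its leaves carry $\top$ or a variable of $\Gamma$. Working back from the
leaves, rules (3) and (4) derive $\Gamma,u^\flat\vdash b$ for each of its
vertices $b$, including $v^\sharp$.

If $u$ is false, consider the part of $\G^\flat$ reachable from $u^\flat$ under
Odd's winning strategy. It has no infinite path either, and its leaves carry
$\bot$ or a variable outside $\Gamma$. For such a leaf $a$, the sequent
$\Gamma,u^\flat,a\vdash v^\sharp$ is an axiom or is derivable by the induction
hypothesis. Rules (1) and (2) now derive it for every vertex $a$ of this part,
including $u^\flat$. All these sequents have width at most $f+3$.
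\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\G$ be a structure graph with $n$ vertices, ranks at most $d$, and $f$
free variables. The relations $\sqsubseteq_w$ are preorders, and
\[
{\leL}\ \subseteq\ {\sqsubseteq_2}\ \subseteq\ {\sqsubseteq_3}\
\subseteq\ \cdots\ \subseteq\ {\sqsubseteq_{f+3}}\ =\ {\leB}.
\]
The preorder $\sqsubseteq_w$ is computable in time $n^{O(w\log d)}$, and also
in time $(2^dn)^{O(w)}$. In particular:
\begin{enumerate}
\item if $u\approx v$, then $\sem{u}\eta=\sem{v}\eta$ for every Boolean
environment $\eta$;
\item $\approx$ contains $\eqL$, and hence bisimilarity, fair bisimilarity,
governed stuttering bisimilarity, and direct, delayed and fair simulation
equivalence;
\item $\approx$ is computable in time $n^{O(\log d)}$, and in polynomial time
if $d=O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:model} gives the first inclusion, and with it reflexivity.
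Lemma~\ref{lem:sound} and the transitivity of $\leB$ show that every
$\sqsubseteq_w$ is contained in $\leB$. Lemma~\ref{lem:complete} gives equality
at $w=f+3$. Item (2) then follows from Proposition~\ref{prop:known}.

Together, $\G^\flat$ and $\G^\sharp$ have at most $N=4n^2\binom{k+h}{h}$
vertices. There are $N^{O(w)}$ sequents and rule instances of width at most
$w$, so the derivable sequents can be found by saturation in time $N^{O(w)}$.
The two time bounds follow from $\binom{k+h}{h}\leq(h+1)^k$ and
$\binom{k+h}{h}\leq2^{k+h}$.
\end{proof}

Section~\ref{sec:app} gives an example in which $\approx$ strictly contains
$\eqL$.

\section{Limits of the Main Theorem}\label{sec:limits}

We show that $\eqL$ itself is intractable, that the running time in
Theorem~\ref{thm:main} is conditionally almost optimal, and that quotients do
not exist.

The first two results use the following ranks. For an index $\iota\geq1$ and a
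propositional literal $\ell$, put
\[
(\rho^1(\iota,\ell),\rho^2(\iota,\ell))=
\begin{cases}
(4\iota+2,\ 4\iota+2)&\text{if $\ell$ is positive,}\\
(4\iota+1,\ 4\iota+3)&\text{if $\ell$ is negative.}
\end{cases}
\]
Call an infinite sequence of pairs $(\iota,\ell)$ \emph{conflicting} if its
largest recurring index recurs with both signs. For a conflicting sequence,
the $\rho^1$-word is even and the $\rho^2$-word is odd. For any other sequence,
the two words have the same parity. All CNF formulae below have at least one
clause and no empty clause.

\subsection{Lattice Equivalence is NP-complete}

\begin{lemma}[cf.\ \cite{San02}]\label{lem:game}
We have $u\leL v$ if and only if Duplicator wins the comparison game from
$(u,v)$.
\end{lemma}

\begin{proof}
One direction is Lemma~\ref{lem:spoiler}. If Duplicator does not win, then
Spoiler has a winning strategy with finite memory, since the game is finite
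and $\omega$-regular \cite{BL69}. A \emph{configuration} is a position together
with a memory state, reachable under this strategy.

Form a graph on the configurations whose left vertex is inner, ranked by that
vertex. An edge stands for one left move followed by any number of right
moves. Every cycle of this graph is even, since it can be repeated forever in
a play. The analogous graph for the right token has only odd cycles. Choose
$k$ so that $2^k$ exceeds the number of configurations.

Lift the plays consistent with the strategy to $\G^\flat$ and $\G^\sharp$, and
let $\Pi$ be the set of pairs $(a,b)$ that occur. By Lemma~\ref{lem:sep}(2),
no cut-off occurs, so no pair in $\Pi$ is an axiom. A rule instance of width
two with its conclusion in $\Pi$ has a premise in $\Pi$. Thus
$u^\flat\vdash_2v^\sharp$ fails for this $k$, and Lemma~\ref{lem:model}
applies.
\end{proof}

\begin{theorem}\label{thm:np}
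Deciding $\leL$ and deciding $\eqL$ are NP-complete.
\end{theorem}

\begin{proof}
Duplicator's winning condition is a Rabin condition with $O(d)$ pairs, so both
problems are in NP by \cite{EJ88} and Lemma~\ref{lem:game}. Since $u\leL v$ if
and only if $u\vee v\eqL v$, it suffices to prove $\leL$ hard. Given a CNF
formula $\varphi$, with clauses $C$ and literals $\ell$, define
\[
\begin{array}{ll}
u=A_1\vee\bigvee_C(B_C\wedge u_C), &
v=A_1\vee\bigvee_C(B_C\wedge v_C),\\[3pt]
u_C=A_2\vee(B_2\wedge\bigwedge_{\ell\in C}u_\ell),\qquad &
v_C=A_2\vee\bigvee_{\ell\in C}(B_2\wedge v_\ell),\\[3pt]
u_\ell=A_\ell\vee(B_3\wedge u), &
v_\ell=A_\ell\vee(B_3\wedge v).
\end{array}
\]
The subscripted $A$ and $B$ are distinct free variables. If $\ell$ is a
literal of the $\iota$-th variable of $\varphi$, then $u_\ell$ has rank
$\rho^1(\iota,\ell)$ and $v_\ell$ has rank $\rho^2(\iota,\ell)$. All other
ranks are $0$.

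The inner vertices form six cyclically ordered layers with alternating
connectives. Each inner vertex has one leaf successor, its \emph{tag}, and
different layers have different tags. If $X$ is the only true variable, then
no conjunctive vertex is true. The true vertices are therefore the leaf $X$
and the disjunctive vertices tagged $X$. Call this set $U_X$. Dually, if $X$ is
the only false variable, the false vertices form the set $W_X$ consisting of
the leaf $X$ and the conjunctive vertices tagged $X$. By
Lemma~\ref{lem:spoiler}, Duplicator loses from $(x,y)$ unless, for all $X$,
\begin{equation}\label{eq:tags}
x\in U_X\Rightarrow y\in U_X\qquad\text{and}\qquad
y\in W_X\Rightarrow x\in W_X. \tag{$*$}
\end{equation}

Call a position \emph{aligned} if it consists of two inner vertices with the
same tag. At an aligned disjunctive position, every move of the right token
violates \eqref{eq:tags}. So Duplicator must select the left token, and
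Spoiler can move it to any inner successor. A second left move would violate
\eqref{eq:tags}. She must therefore move the right token, and \eqref{eq:tags}
forces the new position to be aligned. Aligned conjunctive positions are dual.

Consequently, if Spoiler avoids leaves and Duplicator respects
\eqref{eq:tags}, the play from $(u,v)$ consists of tours. In each tour,
Spoiler chooses a clause $C$, Duplicator chooses $\ell\in C$, and the play
returns to $(u,v)$ through $(u_\ell,v_\ell)$.

If $\varphi$ is satisfiable, Duplicator follows this schedule and chooses
literals that are true in a fixed satisfying assignment. She answers a move to
a tag by moving to the same tag. The sequence of literals is not conflicting,
so she wins. If $\varphi$ is unsatisfiable, Spoiler maintains an assignment,
chooses a clause that it falsifies, and flips the variable of the literal that
Duplicator chooses. Every recurring variable then recurs with both signs, so
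he wins.
\end{proof}

\subsection{The Running Time is Almost Optimal}

A \emph{solution test} is an algorithm that takes two vertices of a structure
graph, accepts if they are fairly bisimilar, and rejects if they are not
solution equivalent. It may answer arbitrarily in the remaining cases.
Theorem~\ref{thm:main} provides a solution test with running time
$n^{O(\log d)}$.

A \emph{search tree} of depth $D$ for a CNF formula is a complete binary tree
of depth $D$ whose inner nodes query variables. Each leaf is labelled by a
clause, every literal of which is falsified by an answer on the path to that
leaf. A shallower or incomplete tree can be padded with dummy queries. The
next construction uses the Defender's forcing technique described in
\cite{JS08}.

\begin{lemma}\label{lem:tree}
Given $D\geq1$ and a CNF formula $\varphi$ of length $|\varphi|$ in $V$
variables, one can construct a structure graph with $O(2^D(|\varphi|+VD))$
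vertices and ranks at most $4DV+3$, and vertices $u,v$, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $u$ and $v$ are fairly bisimilar;
\item if $\varphi$ has a search tree of depth $D$, then some Boolean
environment makes $u$ true and $v$ false.
\end{enumerate}
The construction takes time polynomial in the size of the graph.
\end{lemma}

\begin{proof}
Let $\tau\in\{1,2\}$, $j\in\{0,1\}^D$ and $i\in\{1,\dots,D\}$, and let
$j\oplus i$ be $j$ with bit $i$ flipped. With free variables $X_{j,C}$ and
$Y_{j,\ell,i}$, define
\[
\begin{array}{ll}
a^\tau_j=\bigvee_C(X_{j,C}\wedge b^\tau_{j,C}), & \\[4pt]
b^1_{j,C}=\bigwedge_{\ell\in C}o_{j,C,\ell}, &
b^2_{j,C}=o_{j,C,*}\wedge\bigwedge_{\ell\in C}o_{j,C,\ell},\\[4pt]
o_{j,C,\ell}=z^1_{j,\ell}\vee
 \bigvee_{\ell'\in C\setminus\{\ell\}}z^2_{j,\ell'},\qquad &
o_{j,C,*}=\bigvee_{\ell'\in C}z^2_{j,\ell'},\\[4pt]
z^\tau_{j,\ell}=\bigvee_i(Y_{j,\ell,i}\wedge g^\tau_{j,\ell,i}), &
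g^\tau_{j,\ell,i}=a^\tau_{j\oplus i}.
\end{array}
\]
If $\ell$ is a literal of the $c$-th variable, then $g^\tau_{j,\ell,i}$ has
rank $\rho^\tau((i-1)V+c,\ell)$. All other ranks are $0$. Take
$u=a^1_{0\cdots0}$ and $v=a^2_{0\cdots0}$.

(1) Fix a satisfying assignment. Call two vertices \emph{twins} if they differ
only in $\tau$. Once the tokens coincide, Duplicator wins by copying. At twins
other than the $b$-vertices, she can answer every move so that the tokens
coincide or are on twins again.

At $(b^1_{j,C},b^2_{j,C})$ she can make the tokens coincide unless Spoiler
moves to $o_{j,C,*}$. She answers that move by $o_{j,C,\ell}$ for a true
literal $\ell\in C$. After the next round the tokens coincide or are on the
twins $z^1_{j,\ell}$ and $z^2_{j,\ell}$. So a play in which the tokens never
coincide uses only true literals. It is not conflicting, and the two paths
have the same parity.

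(2) Name the leaves of the search tree by the strings $j$, where bit $i$ is the
answer given at height $i$ and the root has height $D$. Let $C_j$ be the
clause at leaf $j$. For $\ell\in C_j$, choose a height $i(j,\ell)$ at which the
answer falsifies $\ell$. Make exactly the variables $X_{j,C_j}$ and
$Y_{j,\ell,i(j,\ell)}$ true.

Consider an infinite walk that at each step picks some $\ell\in C_j$ and moves
from $j$ to $j\oplus i(j,\ell)$. Let $i$ be the highest bit flipped infinitely
often. Eventually the higher bits are constant, so the ancestor at height $i$
is a fixed node, querying some variable $x$. The flips of bit $i$ then use the
literals $x$ and $\neg x$ alternately. Hence the walk gives a conflicting
sequence.

From $u$, let Even always choose the conjunction with a true variable, and let
her move from $o_{j,C,\ell}$ to $z^1_{j,\ell}$. Every play ends in a true leaf
or follows such a walk with ranks $\rho^1$, so $u$ is true. From $v$, let Odd
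move from $b^2_{j,C}$ to $o_{j,C,*}$, and let him move to a variable exactly
when it is false. Every play ends in a false leaf or follows such a walk with
ranks $\rho^2$, so $v$ is false.
\end{proof}

We turn to LWE \cite{Reg09}. Let $q=q(m)$ be a polynomially bounded prime, and
put $M=\lceil(m+1)\lg q\rceil+m$ and $B=\lfloor q/(4M)\rfloor$. Let
$A\in\mathbb{Z}_q^{M\times m}$ and $s\in\mathbb{Z}_q^m$ be uniform, and let
$e\in\mathbb{Z}^M$ be a random error vector with $\|e\|_\infty\leq B$ with
probability $1-o(1)$. To \emph{solve LWE} is to distinguish $(A,As+e)$ from a
uniform pair $(A,b)$ with advantage $1-o(1)$.

\begin{quote}
\emph{LWE hypothesis.} For some such modulus and error distribution, there is
no $\varepsilon>0$ for which LWE can be solved in time
$2^{O(m^{1-\varepsilon})}$.
\end{quote}

One may take $q$ near $m^3$ and rounded Gaussian errors of standard deviation
$m$. If the hypothesis fails, Regev's reduction \cite{Reg09} gives a quantum
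algorithm of complexity $2^{O(m^{1-\varepsilon})}$ that approximates the length
of shortest lattice vectors within polynomial factors. The recent attacks
running in time $2^{O(m/\log\log m)}$ (see \cite{GHH26}) are consistent with
the hypothesis.

The following encoding combines standard devices. A vanishing sum of rows
certifies that an instance is not of the form $(A,As+e)$, as in the dual
attack on LWE. The rows are split into blocks, as in meet-in-the-middle
algorithms, and an incorrect partial sum is located by binary search.

\begin{lemma}\label{lem:lwe}
Given $(A,b)$ and $1\leq t\leq M$, one can construct a CNF formula $\varphi$ of
length $2^{M/t}m^{O(1)}$, in time polynomial in that bound, such that:
\begin{enumerate}
\item if $b=As+e$ with $\|e\|_\infty\leq B$, then $\varphi$ is satisfiable;
\item if $(A,b)$ is uniform, then with probability $1-o(1)$ the formula has a
search tree of depth
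$D=\lceil\lg q\rceil\,(t(\lceil\lg m\rceil+2)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $I$ of rows, put $A_{I,j}=\sum_{i\in I}A_{i,j}$ and
$b_I=\sum_{i\in I}b_i$. Split the rows into $t$ blocks of size at most
$\lceil M/t\rceil$. Take unknowns $s_1,\dots,s_m$ in $\mathbb{Z}_q$. For each
subset $I$ of a block, take unknowns $y_{I,0},\dots,y_{I,m}$ and the following
constraints modulo $q$:
\[
y_{I,0}=0,\qquad y_{I,j}=y_{I,j-1}+A_{I,j}s_j,\qquad
b_I-y_{I,m}\in\{-|I|B,\dots,|I|B\}.
\]
Represent each unknown by $\lceil\lg q\rceil$ bits, read modulo $q$. For each
constraint and each assignment of its bits that violates it, $\varphi$ has a
clause excluding that assignment. This gives $O(q^3)$ clauses per constraint,
and (1) is clear.

For uniform $(A,b)$, the sums of the non-empty sets of rows of $(A\mid b)$ are
uniform and pairwise independent. By Chebyshev's inequality, except with
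probability $q^{m+1}/(2^M-1)=o(1)$, some set $J$ has $A_{J,j}=0$ for all $j$ and
$b_J=\lfloor q/2\rfloor$. Let $I_1,\dots,I_t$ be its intersections with the
blocks, and put $\Sigma_j=\sum_cy_{I_c,j}$.

First query the summands of $\Sigma_0$ and $\Sigma_m$. Unless this reveals a
violated constraint, we have $\Sigma_0=0$, and also $\Sigma_m\neq0$ because
$MB<\lfloor q/2\rfloor$. A binary search, which queries the summands of at
most $\lceil\lg m\rceil$ further sums, finds $j$ with
$\Sigma_{j-1}=0\neq\Sigma_j$. Now query $s_j$. Since $\sum_cA_{I_c,j}=0$, one
of the constraints $y_{I_c,j}=y_{I_c,j-1}+A_{I_c,j}s_j$ is violated, and all
its bits have been queried.
\end{proof}

On graphs with $\lg d\leq(\lg n)^\theta$, Theorem~\ref{thm:main} gives running
time $n^{O((\log n)^\theta)}$. Under the LWE hypothesis, the exponent $\theta$
is optimal throughout the range $0<\theta\leq1$.

\begin{theorem}\label{thm:lower}
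Let $0\leq\gamma<\theta\leq1$. Suppose a solution test runs in time
$n^{O((\log n)^\gamma)}$ on the graphs with $\lg d\leq(\lg n)^\theta$. Then LWE
can be solved in time
\[
2^{O\left((m\log^3m)^{(1+\gamma)/(1+\theta)}\right)},
\]
and the LWE hypothesis is false. In particular, a polynomial time solution
test solves LWE in time $2^{O(\sqrt{m\log^3m})}$.
\end{theorem}

\begin{proof}
For a constant $K$, put $\Lambda=\lceil K(m\lg^3m)^{1/(1+\theta)}\rceil$ and
$t=\lceil4M/\Lambda^\theta\rceil$. Lemma~\ref{lem:lwe} gives a formula whose
length and number of variables are at most $2^{\Lambda^\theta/4}m^{O(1)}$. The
depth is
\[
D=O(t\log^2m)=O(m\log^3m/\Lambda^\theta),
\]
which is at most $\Lambda/2$ for suitable $K$ and all large $m$. Since
$\log m=o(\Lambda^\theta)$, the graph of Lemma~\ref{lem:tree} then has at most
$2^\Lambda$ vertices and ranks at most $2^{\Lambda^\theta}$. Add isolated leaves
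until it has exactly $2^\Lambda$ vertices, and run the solution test. By the
two lemmas, the test accepts $(A,As+e)$ with probability $1-o(1)$ and rejects a
uniform pair with probability $1-o(1)$. The total time is
$2^{O(\Lambda^{1+\gamma})}$.
\end{proof}

\subsection{Quotients Do Not Exist}

Merging fairly bisimilar states of a B\"uchi automaton is known to be unsound
\cite{EWS05}. For open structure graphs, no other construction can take the
place of merging.

\begin{proposition}\label{prop:quotient}
For every $m$ there is a rooted structure graph with at most $5m+1$ classes of
fairly bisimilar vertices, such that every solution equivalent graph has
$\Omega(2^{m/2})$ vertices.
\end{proposition}

\begin{proof}
Let $g:\{0,1\}^m\to\{0,1\}$. For bit strings $x$ of length $i<m$, put
\[
z_x=(X_{i+1,0}\wedge z_{x0})\vee(X_{i+1,1}\wedge z_{x1}),
\]
with rank $0$. For $x$ of length $m$, put $z_x=z_\epsilon$, with rank $1+g(x)$.
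Vertices $z_x$ with strings of equal length are fairly bisimilar, and so are
conjunctions with the same variable. Indeed, Duplicator can copy Spoiler's
moves until the tokens meet at a leaf or at $z_\epsilon$. This leaves at most
$5m+1$ classes.

If exactly the variables $X_{i,x_i}$ are true, the solution at the root
$z_\epsilon$ is $g(x)$. So we obtain $2^{2^m}$ inequivalent graphs. After
compressing ranks and replacing any other free variables by constants, there
are only $2^{O(N^2+N\log m)}$ rooted graphs with at most $N$ vertices. Some $g$
therefore requires $N=\Omega(2^{m/2})$.
\end{proof}

\section{Application}\label{sec:app}

Even without quotients, $\approx$ can be used to simplify a rooted graph by
validating tentative merges, as is done with fair simulation in \cite{GBS02}.
Start from the bisimulation quotient. For distinct vertices $u$ and $v$,
redirect all references to $u$ to $v$ and delete $u$. Keep the result if the
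old and new roots are related by $\approx$. After at most $n^3$ tests no merge
is accepted any more. By Theorem~\ref{thm:main}, the final graph has the
original solution in every Boolean environment, and it admits no further merge
that is valid in all complete lattices.

As an example, consider the system
\[
(\mu X=A\vee(B\wedge(C\vee X)))\quad(\mu Y=A\vee(B\wedge C)).
\]
The graph of $Y$ arises from that of $X$ by merging the vertex $C\vee X$ into
the leaf $C$. This merge is not valid in all lattices. If $A$, $B$ and $C$ are
the atoms of the five-element diamond, then $X$ has solution $\top$ and $Y$ has
solution $A$. By Proposition~\ref{prop:known}, neither fair simulation nor
governed stuttering bisimilarity justifies the merge. No consistent
consequence relates $X$ to $Y$ either, as is seen by making $X$, $Y$ and $B$
true and $A$ and $C$ false.

Nevertheless $X\approx Y$. We have $Y\leL X$, since $Y$ is the first
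approximant of $X$. For the converse we omit the automaton states. Two
applications of rule (3) reduce $X\vdash Y$ to $X\vdash A,B\wedge C$. Rule (4)
reduces this to $X\vdash A,B$ and $X\vdash A,C$. The first follows from axioms
by rules (1) and (2). The same rules reduce the second to axioms and to
$X\vdash A,C$ after one turn around the cycle. This cycle is odd, so finitely
many turns lead to a cut-off, and hence to an axiom. All sequents have width at
most three.

\section{Closing Remarks}\label{sec:closing}

\paragraph{Summary}
We have replaced bisimilarity in the main theorem of \cite{KRW12} by an
equivalence that strictly contains equality in all complete lattices. Although
the latter is NP-complete, our equivalence is computable in time
$n^{O(\log d)}$. Allowing wider sequents leads to solution equivalence itself.
Compared with bisimilarity, we give up quotients and polynomial time. For any
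relation that contains fair bisimilarity and preserves solutions, the first
loss is unavoidable, and the second is unavoidable under the LWE hypothesis.

\paragraph{Outlook}
The relation $\approx$ is an equivalence on each structure graph, but its
definition depends on the size of that graph. We do not know whether a single
equivalence on the class of all rooted graphs can lie between $\eqL$ and $\eqB$
and be decidable in quasi-polynomial time. It also remains open whether the
exponent $O(\log d)$ can be improved by factors too small for
Theorem~\ref{thm:lower} to exclude.

\end{document}
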